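\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
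\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Transcendence of $\ep$-functions]
{\textbf{The transcendence of $\ep$-functions for Feynman integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the algebraic relations among the functions that bring a
self-dual differential equation for Feynman integrals to canonical
form, provided that the periods have full orthogonal or symplectic
monodromy. The quadratic relations given by the intersection matrix are
the only ones if and only if the projective monodromy varies to first
order in the dimensional regulator. For the equal-mass banana integral
with $l\geq 3$ loops, the number of algebraically independent new
functions is $(l^3-l)/12$ for odd $l$ and $(l^3-4l)/12$ for even $l$. No
transformation with finite monodromy at large momentum uses fewer.
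\end{abstract}
\maketitle

\section{Introduction}
Our most explicit results concern banana integrals and hypergeometric
functions. The question behind them makes sense for a large class of
linear differential equations with a parameter, so we first describe it
in that generality and explain where it comes from.

\subsection{Canonical differential equations}\label{sec:cde}
Let $X$ be a smooth connected complex algebraic variety and
$K=\CC(X)$. Consider an integrable system
\begin{equation}\label{system}
dI=\Omega(x,\ep)\,I,
\end{equation}
where $\Omega$ is an $N\times N$ matrix of regular 1-forms on $X$ that
depends polynomially on $\ep$. In the applications $I$ is a vector of
master integrals and $\ep$ is the dimensional regulator. Fix a small
ball in $X$ and let $\cM$ be its field of meromorphic functions. An
{\em $\ep$-factorization} is a matrix $U\in\GL_N(\cM(\ep))$ such that the
substitution $J=UI$ turns \eqref{system} into
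\[
dJ=\ep A(x)\,J .
\]
This form of the equations was proposed by Henn \cite{H}. It yields the
$\ep$-expansion of $J$ in terms of iterated integrals.

We assume throughout that there are integers
$0=p_1\leq\cdots\leq p_N=n$, $n\geq1$, such that
\begin{equation}\label{filtration}
\deg_\ep\Omega_{ij}\leq p_i-p_j+1 .
\end{equation}
A negative bound means that the entry vanishes. The $p_i$ record the
Hodge filtration of the underlying geometry. Up to rescaling the
integrals by powers of $\ep$, such systems are the filtration-compatible
systems of \cite{EC}. Put $\mu=\diag(p_1,\dots,p_N)$. For a field $F$ let
\[
\bB(F)=\{B\in\GL_N(F[\ep])\ |\ \deg_\ep B_{ij}\leq p_i-p_j\}.
\]
This is a group of block lower triangular matrices. We call
$B\in\bB(\cM)$ a {\em rotation} if $U=\ep^{-\mu}B$ is an
$\ep$-factorization. The methods of \cite{GNTW,DMN,PWW} produce
transformations of this shape, and it is proved in \cite{EC} that one
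always exists. It depends on a choice of integration constants.

\subsection{Periods and $\ep$-functions}
By a {\em fundamental solution} we mean a matrix
\[
Y=Y_0+\ep Y_1+\cdots\in\GL_N(\cM[\![\ep]\!]),\qquad dY=\Omega Y .
\]
The entries of $Y_0$ are the {\em periods}, and $P:=K(Y_0)$ is the
{\em period field}. Write a rotation as $B=B_0+\ep B_1+\cdots+\ep^nB_n$.
The entries of $B_0$ belong to $P$ (see Lemma \ref{le:gauss}). The entries
of $B_1,\dots,B_n$ are found by repeated integration of expressions in
the periods. We call them the {\em $\ep$-functions} of $B$. They differ
from the $\ep$-functions of \cite{DMP}, which are the coefficients of
$BB_0^{-1}$, by an invertible linear substitution over $P$.

\subsection{The quadratic relations}\label{sec:quadr}
For a matrix $Z(\ep)$ put $Z^*=Z(-\ep)^T$. Let $\eta\in\GL_N(\CC)$ satisfy
\[
\eta^T=(-1)^n\eta,\qquad \eta_{ij}=0\ \text{ unless }\ p_i+p_j=n .
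\]
The system \eqref{system} is called {\em self-dual} if it is equipped
with a matrix $C$ such that
\[
\eta^{-1}C\in\bB(K),\qquad dC+\Omega^*C+C\,\Omega=0 .
\]
The second condition says that $Y^*CY$ is independent of $x$. For the
maximal cut of a Feynman integral, $C$ comes from the intersection
pairing in twisted cohomology \cite{DPSS}. A rotation is called
{\em self-dual} if
\begin{equation}\label{quadr}
B^*\eta\,B=C,
\end{equation}
so that the pairing is constant in the basis $J$. We regard
\eqref{quadr} as a system of equations of degree at most two for the
$\ep$-functions, with coefficients in $P$.

\subsection{Example}
Put $\theta=x\partial_x$ and consider the equation
\[
\theta(a\,\theta y)+\ep\alpha\,\theta y+
\big(b+\tfrac12\ep\,\theta\alpha+\ep^2c\big)y=0,\qquad a,\alpha,b,c\in\CC[x].
\]
Take $I=(y,\theta y)^T$ and let $\varpi\neq0$ be a solution at $\ep=0$.
The relevant matrices are
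\[
\eta=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\quad
C=\begin{bmatrix}\ep\alpha&a\\-a&0\end{bmatrix},\quad
B=\begin{bmatrix}1/\varpi&0\\-a\,\theta\varpi+\ep f&a\varpi\end{bmatrix}.
\]
There is one $\ep$-function $f$, and \eqref{quadr} gives
$f=\alpha\varpi/2$. Thus nothing beyond the periods is needed. For an
equation of order 3 there are four $\ep$-functions and \eqref{quadr}
leaves two of them undetermined. For order 4 there are ten, and four
remain.

\subsection{The transcendence problem}
Relations of type \eqref{quadr} were found in \cite{DPS} (see also
\cite{PWWWX}). Duhr, Maggio, Porkert, Semper, Sohnle and Stawinski
\cite{DMP} studied them systematically. They split the rotation into a
generalised symmetric part, which \eqref{quadr} expresses through the
periods, and a generalised orthogonal part, which they expect to
consist of new functions. They state as an open problem whether and when
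the $\ep$-functions can be evaluated in terms of other classes of
functions. Exhibiting relations can only bound the number of new
functions from above. We are mainly concerned with the bound from below.

\begin{definition}
For an $\ep$-factorization $U$, let $K(U)$ be the field generated over
$K$ by the Laurent coefficients of $U$ at $\ep=0$. The {\em number of new
functions} $\nu(U)$ is the transcendence degree of $P\cdot K(U)$ over $P$.
For a rotation we write $\nu(B)=\nu(\ep^{-\mu}B)$.
\end{definition}

We express $\nu(B)$ for every system \eqref{system}--\eqref{filtration} in
terms of a differential Galois group. We then compute that group, up to
scalars and finite index, for self-dual systems whose periods have full
monodromy. For these systems this decides exactly when the expectation
of \cite{DMP} holds. We do not compute the group when the system is
reducible at $\ep=0$, as happens for bananas with unequal masses.

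For the three-loop equal-mass banana the functions involved are
iterated integrals of meromorphic modular forms \cite{PWW3}, for which
independence results are available \cite{BDM}. Our argument does not
use modularity. Two of its ingredients have well-known ancestors. The
decomposition in Section \ref{sec:gauss} is a finite form of the Birkhoff
factorization used in singularity theory and quantum cohomology
\cite{S,G}. The idea of describing a subgroup of a group over a local
field by a ring of traces appears in the work of Pink \cite{P}.

\section{The Galois group of the $\ep$-expansion}
Here we fix the remaining notation and formulate the theorems. We use
Picard--Vessiot theory as in \cite{PS}, Chapter 1 and Appendix D. In
particular, intermediate differential fields correspond to closed
subgroups, and transcendence degrees are codimensions.

\subsection{General systems}\label{sec:general}
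Fix a fundamental solution $Y$ and an integer $m\geq1$. Put
$R_m=\CC[\ep]/(\ep^m)$. The field $P_m=K(Y_0,\dots,Y_{m-1})$ is the
Picard--Vessiot field of \eqref{system} modulo $\ep^m$, a system of rank
$Nm$. Its Galois group acts by $Y\mapsto Yg$, so it is an algebraic
subgroup $G\subset\GL_N(R_m)$. The elements congruent to $1$ modulo $\ep$
form the unipotent group $G^+=\Gal(P_m/P)$. Let $\fg$ and $\fg^+$ be the
Lie algebras, and put
\[
\fg_k=\{Z\in\Mat_N(\CC)\ |\ \fg\text{ contains an element }
\ep^kZ+O(\ep^{k+1})\}.
\]
This space does not depend on $m>k$.

For a diagonal matrix $\lambda$ with integer entries
$\lambda_1\leq\cdots\leq\lambda_N$ define the group
\[
\bH^\lambda(F)=\{h\in\GL_N(F[\![\ep]\!])\ |\
\ep^{-\lambda}h\,\ep^{\lambda}=1+O(\ep)\}.
\]
We always take $m>\lambda_N-\lambda_1$. Then membership in $\bH^\lambda$
depends only on $h$ modulo $\ep^m$. Let $\pi_k^\lambda$ be the projection of
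$\Mat_N$ that keeps the entries with $\lambda_i-\lambda_j\geq k$ and replaces
the others by $0$. Modulo $\ep^m$, the Lie algebra of $\bH^\lambda(\CC)$ is
\[
\fh^\lambda=\bigoplus_{0\leq k<m}\ep^k\ker\pi^\lambda_k .
\]
We omit the superscript when $\lambda=\mu$.

Let $U$ be an $\ep$-factorization. Near a general point $x_0$ the
equation $dJ=\ep AJ$ has a matrix solution $J=1+O(\ep)$ with $J(x_0)=1$,
and $UY=Jc$ with $c\in\GL_N(\CC(\!(\ep)\!))$. Write
$c=c'\ep^{-\lambda}c''$ with $c',c''\in\GL_N(\CC[\![\ep]\!])$ and absorb $c''$
into $Y$. Then
\begin{equation}\label{adapted}
UY\ep^{\lambda}=q+O(\ep),\qquad q\in\GL_N(\CC).
\end{equation}
We say that $(Y,\lambda)$ is {\em adapted} to $U$. For a rotation $B$, the
solution with $Y(x_0)=B(x_0)^{-1}$ gives $\lambda=\mu$ and $q=1$, that is,
$BY\in\bH(\cM)$. For rotations, ``adapted'' will always mean this last
condition.

\begin{theorem}\label{t1}
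Let $(Y,\lambda)$ be adapted to an $\ep$-factorization $U$.

a) The field $K(U)$ contains the subfield of $P_m$ fixed by
$G\cap\bH^\lambda$. If $U=\ep^{-\mu}B$ for a rotation $B$, then the two
fields coincide and
\[
\nu(B)=\dim\fg^+/(\fg^+\cap\fh).
\]

b) We have $\nu(U)\geq\sum_{k\geq1}\dim\pi_k^\lambda(\fg_k)$.

c) If $B$ is a rotation and $\mu\in\fg_0+\CC\cdot1$, then equality holds in
b) for some rotation with the same $B_0$.
\end{theorem}

\subsection{Self-dual systems}
Let $\fk$ be the Lie algebra of the orthogonal or symplectic group
$\Aut(\eta)$. We say that a self-dual system has {\em full monodromy} if
\begin{enumerate}
\item[(i)] $N\geq3$ and $\fk$ is simple (given $N\geq 3$, this excludes
only $\mathfrak{so}_4$);
\item[(ii)] at $\ep=0$ the system has regular singularities and
$\fg_0\cong\fk$.
\end{enumerate}
The monodromy of $Y$ consists of matrices $T=T_0+\ep T_1+\cdots$. Define the
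normalized trace
\[
\tau(T)=\tr(T)\,(\det T_0/\det T)^{1/N}\ \in\ \CC[\![\ep]\!],
\]
where the root has constant term $1$. Let $\Sigma\subset\ZZ_{\geq0}$ be the
set of orders of vanishing of the non-zero $\CC$-linear combinations of
the series $\tau(T)$. It does not depend on $Y$. Thus $1\in\Sigma$ means
that some normalized trace has non-zero derivative at $\ep=0$.

For $k\geq1$ let $c_k$ be the number of pairs $(i,j)$ such that
\[
p_i+p_j\leq n-k,\qquad
\begin{cases}i\leq j&\text{if $n-k$ is odd,}\\
i<j&\text{if $n-k$ is even.}\end{cases}
\]

\begin{theorem}\label{t2}
Let $B$ be a self-dual rotation of a system with full monodromy.

a) The set $\Sigma$ is closed under addition and
\[
\sum_{k\in\Sigma,\ k\geq1}c_k\ \leq\ \nu(B)\ \leq\ \sum_{k\geq1}c_k .
\]
The lower bound is attained by a self-dual rotation with the same $B_0$.

b) If $1\in\Sigma$, then the equations \eqref{quadr} generate the ideal of
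all polynomial relations over $P$ among the $\ep$-functions.

c) If $1\notin\Sigma$, then they do not, and all entries of $B_1$ belong to $P$.

d) Let $\Lambda_1,\Lambda_2\subset\cM$ be Picard--Vessiot extensions of $K$.
Suppose that $\Gal(\Lambda_1/K)$ is reductive and that the Lie algebra of
$\Gal(\Lambda_2/K)$ has no quotient isomorphic to $\fk$. Then $\nu(B)$ is
unchanged, and b) remains true, when $P$ is replaced by $P\Lambda_1\Lambda_2$.
\end{theorem}

In d) the field $\Lambda_1$ may contain the periods of any finite
collection of smooth projective families, by Deligne's semisimplicity
theorem \cite{D}. The field $\Lambda_2$ may contain multiple polylogarithms
of algebraic arguments, whose Galois groups are virtually unipotent. If
$N\geq4$ it may also contain iterated integrals of modular forms, since
these contribute only simple factors $\mathfrak{sl}_2$.

For curves of genus $g$ we have $n=1$ and $c_1=g(g-1)/2$. If $p_i=i-1$,
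then counting pairs gives $c_k=s(s+1)$ with $s=\lfloor(N-k)/2\rfloor$ for
$1\leq k<N$, and therefore
\begin{equation}\label{nuN}
\nu_N:=\sum_{k\geq1}c_k=
\begin{cases}(N^3-N)/12&\text{if $N$ is odd,}\\
(N^3-4N)/12&\text{if $N$ is even.}\end{cases}
\end{equation}

\subsection{Banana integrals and hypergeometric functions}\label{sec:ops}
Let $\dagger$ be the anti-involution of $\CC[x,\ep]\langle\theta\rangle$ given
by $x^\dagger=x$, $\theta^\dagger=-\theta$, $\ep^\dagger=-\ep$. We call
$\cL=\sum_{j=0}^Na_j(x,\ep)\theta^j$ a {\em deformed Calabi--Yau operator} if
\[
\deg_\ep a_j\leq N-j,\qquad
\cL|_{x=0}=\prod_{j=1}^N(\theta-\beta_j\ep),\qquad
\cL^\dagger=(-1)^N\cL
\]
for some $\beta_j\in\CC$. The vector $I=(y,\theta y,\dots,\theta^{N-1}y)^T$ turns
$\cL y=0$ into a system on $X=\CC^*\setminus\{a_N=0\}$ that satisfies
\eqref{filtration} with $p_i=i-1$. We will see in Section \ref{sec:mum} that it is
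self-dual and has a self-dual rotation holomorphic at $x=0$.

Let us recall the operator of the $l$-loop banana integral with unit
masses in dimension $2-2\ep$, as obtained from its Bessel representation
(see \cite{PWW}). Put $M=l+1$. In position space the integral is the $M$-th
power of the propagator, and the propagator solves
$\theta(\theta-\ep)f=uf$, where $u=|z|^2/4$ and $\theta=u\partial_u$. The $M$-th
symmetric power of this equation is the operator $\cS=\cS_{M+1}$ given by
the standard recursion \cite{BMW}
\begin{equation}\label{recursion}
\cS_{j+1}=\big(\theta-\tfrac{M\ep}{2}\big)\cS_j
-j(M+1-j)\big(u+\tfrac{\ep^2}{4}\big)\cS_{j-1},\qquad \cS_0=1.
\end{equation}
Let $x$ be the inverse of the squared external momentum. The Fourier
transform, followed by multiplication by $x^{\ep-1}$, acts on operators by
\begin{equation}\label{fourier}
\theta\mapsto\theta,\qquad u\mapsto x(\theta+1)(\theta+1-\ep).
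\end{equation}
It sends $\cS$ to $\theta(\theta-\ep)\cL_l$, where $\cL_l$ has order $l$ (see
\eqref{banana}). This is the homogeneous Picard--Fuchs operator, which
governs the maximal cut.

\begin{theorem}\label{t3}
Let $l\geq3$.

a) The banana operator $\cL_l$ is a deformed Calabi--Yau operator with full
monodromy, and $1\in\Sigma$. Hence for every self-dual rotation the
equations \eqref{quadr} generate all relations among the $\ep$-functions,
and $\nu(B)=\nu_l$.

b) Every $\ep$-factorization $U$ whose coefficients continue
meromorphically around $x=0$ with finite monodromy satisfies
$\nu(U)\geq\nu_l$.
\end{theorem}

The first few values are as follows.
\[
\begin{array}{l|cccccc}
\text{loops}&3&4&5&6&7&8\\ \hline
\text{$\ep$-functions}&4&10&20&35&56&84\\
\text{algebraically independent}&2&4&10&16&28&40
\end{array}
\]
At four loops this agrees with the four functions used for the banana
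sector in \cite{FMNT}. Part b) does not refer to any algorithm for finding
$U$. A bound of this kind needs some local condition on $U$, because any
system that is linear in $\ep$ is factorized by the inverse period matrix
$Y_0^{-1}$, which contains logarithms (compare \cite{F}).

\begin{theorem}\label{t4}
Let $N\geq3$ and
\[
\cL=\prod_{j=1}^N(\theta-\beta_j\ep)-x\prod_{j=1}^N\big(\theta+\tfrac12-\alpha_j\ep\big),
\qquad \beta_1+\cdots+\beta_N=0 .
\]

a) This is a deformed Calabi--Yau operator with full monodromy. The
semigroup $\Sigma$ is generated by the integers $k\geq0$ such that $\ep^k$ occurs
in $\cL$.

b) The minimum of $\nu(U)$ over the $\ep$-factorizations with finite monodromy
around $x=0$ is $\sum_{k\in\Sigma,\,k\geq1}c_k$.
\end{theorem}

The normalization of the $\beta_j$ can always be achieved by conjugating
with a power of $x^\ep$. In particular, the quadratic relations are
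complete in this family exactly when $\sum\alpha_j\neq\sum\beta_j$.

\section{The field of definition of a factorization}
This section contains the proof of Theorem \ref{t1}. We call $p_i-p_j$
the {\em height} of the matrix entry $(i,j)$.

\subsection{Gauss decomposition}\label{sec:gauss}
The values of the $p_i$ divide matrices into blocks. We call
$Y\in\GL_N(F[\![\ep]\!])$ {\em generic} if the leading principal block minors
of $Y_0$ are non-zero. This holds if $BY\in\bH(F)$ for some $B\in\bB(F)$.

\begin{lemma}\label{le:gauss}
a) For generic $Y$ there is a unique $B=B[Y]\in\bB(F)$ with $BY\in\bH(F)$. The
entries of $B_k$ are universal polynomials in the entries of
$Y_0,\dots,Y_k$ and the inverses of the above minors.

b) If $Y$ is a generic fundamental solution, then $B[Y]$ is a rotation.
\end{lemma}
\begin{proof}
a) Comparing degrees with orders of vanishing gives $\bB\cap\bH=\{1\}$,
which proves uniqueness. Block Gauss elimination gives $B$ and $h$
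independent of $\ep$ with $BYh^{-1}=1+O(\ep)$. Suppose that
$BYh^{-1}=1+\ep^kZ+O(\ep^{k+1})$ with $k\geq1$. Replace $B$ and $h$ by
\[
(1-\ep^k\pi_kZ)B\in\bB,\qquad (1+\ep^k(Z-\pi_kZ))h\in\bH .
\]
This removes the term of order $k$ and does not change $B$ modulo $\ep^k$.
For $k>n$ the matrix $B$ no longer changes, and $h$ converges
$\ep$-adically.

b) For $h=BY$ we have $dh\,h^{-1}=dB\,B^{-1}+B\Omega B^{-1}$. Conjugate both
sides by $\ep^{-\mu}$. The left side becomes $O(\ep)$. By \eqref{filtration}
the right side becomes a Laurent polynomial of degree at most $1$. Hence
both have the form $\ep A(x)$.
\end{proof}

Part b) recovers the existence statement of \cite{EC}. What we need is
the description of all rotations as the matrices $B[Y]$.

\subsection{Proof of Theorem \ref{t1}, a)}
Consider the following $\cM$-linear space of pairs of row vectors:
\[
W(Y)=\{(v,w)\in\cM(\!(\ep)\!)^N\oplus\cM^N\ |\ vY\ep^\lambda=w+O(\ep)\}.
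\]
For large $a$ it lies between $\ep^a\cM[\![\ep]\!]^N\oplus0$ and
$\ep^{-a}\cM[\![\ep]\!]^N\oplus\cM^N$. We view it as a subspace of the
finite-dimensional quotient of these two spaces, with its monomial
basis. Let $E$ be the field generated over $K$ by the entries of the
reduced echelon basis of $W(Y)$. It is the smallest field containing $K$
over which $W(Y)$ is defined. It has four properties.

First, $E\subset K(U)$. Indeed, by \eqref{adapted} the defining condition is
equivalent to $vU^{-1}q=w+O(\ep)$.

Second, $E\subset P_m$. Indeed, $W(Yh)=W(Y)$ for $h\in\bH^\lambda(\cM)$, so $W(Y)$
depends only on $Y$ modulo $\ep^m$.

Third, $E$ is a differential field. If $\partial$ is a rational vector
field on $X$, then differentiating the defining condition shows that
$W(Y)$ is preserved by
\[
(v,w)\mapsto(\partial v+v\,\Omega(\partial),\ \partial w).
\]
Apply this operator to an echelon basis vector $e$. The result is
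$\partial e+e'$ with $e'$ defined over $E$. The pivot coordinates of
$\partial e$ vanish, so the coefficients of $\partial e+e'$ in the echelon
basis are the pivot coordinates of $e'$. They lie in $E$, and hence so do
the entries of $\partial e$.

Fourth, $\Gal(P_m/E)=G\cap\bH^\lambda$. An element $g\in G$ fixes $E$ if and
only if $W(Yg)=W(Y)$. This holds if $g\in\bH^\lambda$. Conversely,
$(w\ep^{-\lambda}Y^{-1},w)\in W(Y)$ for every $w$. If all these pairs lie in
$W(Yg)$, then $\ep^{-\lambda}g\,\ep^\lambda=1+O(\ep)$.

By the Galois correspondence, $E$ is the fixed field of $G\cap\bH^\lambda$.
This proves the first assertion, and it gives
\begin{equation}\label{trdeg}
\operatorname{tr.deg}(PE/P)=\dim\fg^+/(\fg^+\cap\fh^\lambda).
\end{equation}

Now let $U=\ep^{-\mu}B$ with $B=B[Y]$. Since $m>n$, Lemma \ref{le:gauss} shows
that $B$ is defined over $P_m$ and that $g\in G$ sends it to $B[Yg]$. If
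$g\in\bH$, then $B[Yg]=B$ by uniqueness. Thus $K(U)\subset E$, and
\eqref{trdeg} is the required formula. \qed

\subsection{Proof of Theorem \ref{t1}, b) and c)}
Filter $\fg^+$ by the order of vanishing at $\ep=0$. The $k$-th graded piece
of $\fg^+$ is $\fg_k$, and that of $\fg^+\cap\fh^\lambda$ is contained in
$\fg_k\cap\ker\pi_k^\lambda$. Together with \eqref{trdeg} this proves b).

\begin{lemma}\label{le:graded}
If $Y$ is adapted to a rotation $B$ and $[\mu,\fg^+]\subset\fg^+$, then
$\nu(B)=\sum_{k\geq1}\dim\pi_k(\fg_k)$.
\end{lemma}
\begin{proof}
The spaces $\fg^+$, $\fg_k$ and $\fh$ are graded by height. An element of
height $d$ lies in $\fh$ if and only if it is $O(\ep^{d+1})$. So the part of
$\fg^+/(\fg^+\cap\fh)$ of height $d$ has dimension
$\sum_{1\leq k\leq d}\dim\fg_k^{(d)}$, where $\fg_k^{(d)}$ is the part of $\fg_k$ of
height $d$. Now sum over $d$.
\end{proof}

To prove c), suppose that $\mu+z\in\fg_0$ with $z\in\CC$. Since $\fg$ is
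algebraic, Jordan decomposition gives a semisimple lift $Z\in\fg$ of $\mu+z$.
The eigenspaces of $Z$ in $R_m^N$ are direct summands, hence free
$R_m$-modules. Therefore $g^{-1}Zg=\mu+z$ for some $g=1+O(\ep)$. Replacing $Y$ by
$Yg$ changes neither $B_0$ nor the spaces $\fg_k$, and Lemma
\ref{le:graded} applies to $B[Yg]$. \qed

\section{Self-dual systems}
We now prove Theorem \ref{t2}. The main step is the description of $\fg$ in
Proposition \ref{prop:lie}.

\subsection{The unitary group}
The map $\iota(Z)=\eta^{-1}Z^T\eta$ is an anti-involution of $\Mat_N$ that
preserves height. Therefore $Z\mapsto\eta^{-1}Z^*\eta$ preserves both $\bB$ and
$\bH$. Put
\[
\fl_k=\{Z\in\Mat_N(\CC)\ |\ \iota(Z)=-(-1)^kZ\}.
\]
For even $k$ this is $\fk$. For odd $k$ it is $\fp\oplus\CC\cdot1$, where $\fp$
denotes the traceless part. Multiplication by $\eta$ identifies $\fl_k$ with
the symmetric matrices if $n-k$ is odd, and with the skew-symmetric ones
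if $n-k$ is even. It takes the entries of height at least $k$ to the
entries $(i,j)$ with $p_i+p_j\leq n-k$. Hence
\begin{equation}\label{ck}
c_k=\dim\pi_k(\fl_k),\qquad \pi_k(\fl_k)\subset\fl_k .
\end{equation}

\begin{lemma}\label{le:normalized}
A rotation is self-dual if and only if it has an adapted solution with
$Y^*CY=\eta$.
\end{lemma}
\begin{proof}
If $B$ is self-dual, take $Y(x_0)=B(x_0)^{-1}$ and evaluate the constant
$Y^*CY$ at $x_0$. Conversely, if $Y^*CY=\eta$ and $h=BY\in\bH$, then
\[
\big(\eta^{-1}(B^{-1})^*\eta\big)\,(\eta^{-1}C)\,B^{-1}
=\big(\eta^{-1}(h^{-1})^*\eta\big)\,h^{-1}.
\]
The left side is in $\bB$ and the right side is in $\bH$, so both equal $1$.
\end{proof}

In the rest of this section $Y$ is such a solution. Since $C$ is defined
over $K$, the group $G$ is contained in
\[
\bU=\{g\in\GL_N(R_m)\ |\ g^*\eta g=\eta\},\qquad
\operatorname{Lie}\bU=\bigoplus_{0\leq k<m}\ep^k\fl_k .
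\]
The next lemma is a form of the decomposition found in \cite{DMP}.

\begin{lemma}\label{le:affine}
With $B_0$ fixed, the equations \eqref{quadr} for $B_1,\dots,B_n$ define a scheme
isomorphic to an affine space over $P$ of dimension $\sum_{k\geq1}c_k$.
Among its coordinates there are $c_1$ linear forms in the entries of $B_1$.
\end{lemma}
\begin{proof}
Write the unknown matrix as $(1+\sum\ep^kb_k)B_0$ with $b_k=\pi_kb_k$, and put
$\eta^{-1}(B_0^{-1})^TCB_0^{-1}=\sum\ep^kD_k$. The equations are
\[
b_k+(-1)^k\iota(b_k)=D_k-\sum_{0<j<k}(-1)^j\iota(b_j)\,b_{k-j}.
\]
They have a solution over $\cM$, so $D_k=\pi_kD_k$ and $\iota(D_k)=(-1)^kD_k$.
The sum on the right has the same two properties identically in the
$b_j$. Thus the $k$-th equation expresses the component of $b_k$ in
$\fl_{k+1}$ as a polynomial in $b_1,\dots,b_{k-1}$, and imposes nothing else.
The components in $\fl_k$ are free coordinates. Now use \eqref{ck}.
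\end{proof}

\subsection{The algebra of traces}
Assume from now on that the system has full monodromy. Then
$\Mat_N(\CC)=\fk\oplus\fp\oplus\CC$ is a sum of three pairwise non-isomorphic
irreducible $\fk$-modules. Indeed, $\fp$ is the traceless symmetric square
of the standard module in the orthogonal case and its primitive exterior
square in the symplectic case. Moreover,
\begin{equation}\label{brackets}
[\fk,\fk]=\fk,\qquad[\fk,\fp]=\fp,\qquad[\fp,\fp]=\fk .
\end{equation}
For the last equality, note that $[\fp,\fp]$ is an ideal of $\fk$. It is
non-zero because $\fp$ is not an ideal of $\mathfrak{sl}_N$.

\begin{proposition}\label{prop:lie}
There is a matrix $g=1+O(\ep)$ over $\CC[\![\ep]\!]$ with $g^*\eta g=\eta$ such
that the following hold after replacing $Y$ by $Yg$.

a) $G=G'\ltimes G^+$, where $G'$ consists of matrices independent of $\ep$.

b) There is a subalgebra $S=S_{\rm ev}\oplus S_{\rm odd}$ of $R_m$, spanned by even
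and odd polynomials, such that $\fg$ is the direct sum of
\[
\fs=(\fk\otimes S_{\rm ev})\oplus(\fp\otimes S_{\rm odd})
\]
and a space of scalar matrices divisible by $\ep$.

c) $S$ is the linear span of the normalized traces of the monodromy,
taken modulo $\ep^m$.
\end{proposition}
\begin{proof}
a) We use Mostow's theorem \cite{M}: a complex linear algebraic group is the
semidirect product of a reductive subgroup and its unipotent radical,
and any reductive subgroup can be conjugated into the first factor by an
element of the second. The quotient $G/G^+$ has Lie algebra $\fk$, so
$G=G'\ltimes G^+$ with $G'$ reductive. Also $\bU=\Aut(\eta)\ltimes\bU^+$, where $\bU^+$
is the kernel of reduction modulo $\ep$. Hence an element of $\bU^+$
conjugates $G'$ into $\Aut(\eta)$. It is the exponential of an element of
$\bigoplus_{k\geq1}\ep^k\fl_k$, so it lifts to a matrix $g$ as required.

b) Now $\fk\subset\fg$, so $\fg$ is a $\fk$-submodule of $\operatorname{Lie}\bU$. Its
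isotypic decomposition has the stated form, for some spaces $S_{\rm ev}\ni1$ and
$S_{\rm odd}$. By \eqref{brackets} their sum is closed under multiplication.

c) The system modulo $\ep^m$ is an iterated extension of the system at
$\ep=0$, so it has regular singularities. By Schlesinger's theorem its
monodromy is Zariski dense in $G$. Since $\tau:G\to R_m$ is a regular map,
it suffices to show that $\tau(G)$ spans $S$.

Put $\fs^+=\fs\cap\fg^+$. Every element of $G$ has the form $g'e^Ze^z$ with
$g'\in G'$, $Z\in\fs^+$ and $z\in\ep R_m$. As $Z$ is traceless, its normalized
trace is $\tr(g'e^Z)$, which lies in $S$. Conversely, replacing $Z$ by $tZ$ and
differentiating at $t=0$, we see that the span of $\tau(G)$ contains
$\tr(g'Z)$. The irreducible group $G'$ spans $\Mat_N(\CC)$, so these elements
span $S\cap\ep R_m$. Finally, $\tau(1)=N$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
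By Proposition \ref{prop:lie}, the elements of $\Sigma$ below $m$ are the orders of
the non-zero elements of $S$. Since $m$ can be arbitrarily large, $\Sigma$ is
closed under addition. The substitution $Y\mapsto Yg$ does not affect the
spaces $\fg_k$. So for the original $Y$ and all $k\geq1$ we have
\begin{equation}\label{gk}
\fg_k+\CC\cdot1=\begin{cases}\fl_k+\CC\cdot1&\text{if }k\in\Sigma,\\
\CC\cdot1&\text{if }k\notin\Sigma.\end{cases}
\end{equation}

a) Since $\pi_k(1)=0$ for $k\geq1$, the lower bound follows from Theorem
\ref{t1}, b), together with \eqref{ck} and \eqref{gk}. The upper bound follows
from Lemma \ref{le:affine}. The rotation $B[Yg]$ is self-dual by Lemma
\ref{le:normalized}. It attains the lower bound by Lemma \ref{le:graded},
because $\mu-\frac n2\in\fk$.

b) If $1\in\Sigma$, then $\Sigma=\ZZ_{\geq0}$ and $\nu(B)=\sum c_k$. The ideal generated by
\eqref{quadr} is prime by Lemma \ref{le:affine}. It is contained in the prime
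ideal of all relations, and the two have the same dimension. Hence they
are equal.

c) If $1\notin\Sigma$, then every $g\in G^+$ is congruent modulo $\ep^2$ to a scalar
matrix $1+z\ep$, which belongs to $\bH$. By Lemma \ref{le:gauss},
$B[Yg]\equiv B$ modulo $\ep^2$. So $B_1$ is fixed by $G^+$ and is defined over $P$.
On the other hand $c_1>0$: the pair $(1,1)$ is counted if $n$ is even, and
the pair $(1,2)$ is counted if $n$ is odd, since then $N\geq4$ and $p_2<n/2$.
By Lemma \ref{le:affine} the equations \eqref{quadr} do not determine $B_1$.

d) We may assume that $P\subset\Lambda_1$, since $\Gal(P\Lambda_1/K)$ is also reductive.
We regard $\fs$ as a subalgebra of $\fg$ for the original $Y$, by conjugation.
The group $G''=\Gal(P_m\Lambda_2/\Lambda_2)$ is normal in $G$, and $G/G''$ is a quotient
of $\Gal(\Lambda_2/K)$. By assumption the ideal $\operatorname{Lie}G''$ has non-zero
image in the simple algebra $\fk=\fg/\fg^+$, so it maps onto $\fk$. Then
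$\fg/\operatorname{Lie}G''$ is a quotient of $\fg^+$ and is nilpotent. Since
$[\fs,\fs]=\fs$, we get $\fs\subset\operatorname{Lie}G''$.

Put $\Lambda=\Lambda_1\Lambda_2$. The group $\Gal(\Lambda/\Lambda_2)$ is normal in
$\Gal(\Lambda_1/K)$, hence reductive. Therefore $\Gal(P_m\Lambda/\Lambda)$ is a normal
subgroup of $G''$ with reductive quotient, and it contains $G''\cap G^+$. Its
Lie algebra $\fa$ satisfies $\fs^+\subset\fa\subset\fg^+$. By Theorem \ref{t1}, a), the
transcendence degree of the $\ep$-functions over $\Lambda$ is
$\dim\fa/(\fa\cap\fh)$. The algebras $\fs^+$ and $\fg^+$ differ only by scalars, which
lie in $\fh$, so this number is $\nu(B)$. The proof of b) now applies over
$\Lambda$. \qed

\begin{remark}
For curves and for K3 surfaces we have $c_k=0$ for $k\geq2$, so
$\ep^k\fl_k\subset\fh$ for these $k$. Theorem \ref{t1}, a) then gives
$\nu(B)=\dim\pi_1(\fg_1)$ for every self-dual rotation, with no assumption on
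the monodromy.
\end{remark}

\subsection{Pseudo-reflections}
The condition $1\in\Sigma$ can often be checked at a single singular point.

\begin{lemma}\label{le:test}
Under the assumptions of Theorem \ref{t2}, suppose that a monodromy matrix
$T$ satisfies $\operatorname{rank}(T-1)\leq1$ over $\CC(\!(\ep)\!)$ and that $\det T$ has
non-zero derivative at $\ep=0$. Then $1\in\Sigma$.
\end{lemma}
\begin{proof}
Suppose not. With $Y$ as in Proposition \ref{prop:lie} we have
$T\equiv(1+z\ep)T_0$ modulo $\ep^2$, and the assumption on the determinant gives
$z\neq0$. The kernel of $T-1$ is a direct summand of $\CC[\![\ep]\!]^N$ of rank at
least $N-1$. For a vector $v_0+\ep v_1+\cdots$ in this kernel we have
\[
T_0v_0=v_0,\qquad z\,v_0=(1-T_0)v_1 .
\]
The vectors $v_0$ span a space of dimension at least $N-1\geq2$, while
$1-T_0$ has rank at most $1$. This is a contradiction.
\end{proof}

\section{Deformed Calabi--Yau operators}
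It remains to prove Theorems \ref{t3} and \ref{t4}. Let $\cL$ be a deformed
Calabi--Yau operator of order $N=n+1\geq3$. In this section rows and
columns are numbered from $0$ to $n$, so that $p_i=i$, and
$\eta_{ij}=(-1)^i\delta_{i+j,n}$.

\subsection{The rotation at $x=0$}\label{sec:mum}
Define $C$ by Lagrange's bilinear form
\[
\sum_{i,j}C_{ij}\,\theta^iz\,\theta^jy=
\sum_{k=1}^N\ \sum_{s+t=k-1}(-\theta)^s(a_kz)\,\theta^ty .
\]
Since $\cL^\dagger=(-1)^N\cL$, applying $\theta$ to the right side gives
$z\,\cL(\ep)y-(-1)^Ny\,\cL(-\ep)z$. Hence $Y^*CY$ is independent of $x$. The
entry $C_{ij}$ involves only the $a_k$ with $k>i+j$ and their derivatives, so
$\deg_\ep C_{ij}\leq n-i-j$. Also $C_{i,n-i}=(-1)^ia_N$. Thus $\eta^{-1}C\in\bB(K)$
and the system is self-dual. At $x=0$ we have
$C_{ij}=(-1)^ia_{i+j+1}(0,\ep)$, that is,
\[
\eta^{-1}C|_{x=0}=\prod_{j=1}^N(1-\beta_j\ep F),\qquad F_{ij}=\delta_{i,j+1}.
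\]
Let $D$ be the unipotent square root of this matrix. It is a polynomial in
$\ep F$, and $\iota(F)=-F$. Therefore $D^*\eta D=C|_{x=0}$, and $\ep^{-\mu}D\ep^\mu$ is
independent of $\ep$. In particular $D$ normalizes $\bH$.

\begin{lemma}\label{le:mum}
There is a self-dual rotation $B^\circ$ holomorphic at $x=0$. It has an adapted
solution $Y^\circ$ with $(Y^\circ)^*CY^\circ=\eta$ whose monodromy around $x=0$ is, modulo
$\ep$, upper triangular and unipotent with a single Jordan block.
\end{lemma}
\begin{proof}
Let $\rho(\ep)$ be the residue of $\Omega$ at $x=0$. It is the companion matrix of
$\prod(t-\beta_j\ep)$. So $\rho(0)$ is an upper triangular nilpotent Jordan block,
and $\ep^{-\mu}\rho\,\ep^\mu$ is $\ep$ times a constant matrix. In particular
$x^\rho\in\bH$. Since $\rho$ is nilpotent modulo every power of $\ep$, the
Frobenius method gives a fundamental solution $Hx^\rho$, where the
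$\ep$-coefficients of $H$ are holomorphic in a disc around $0$ and
$H|_{x=0}=1$.

The $\ep$-coefficients of the constant matrix $(Hx^\rho)^*CHx^\rho$ are
polynomials in $\log x$ over holomorphic functions. Taking the term without
logarithms and setting $x=0$, we find that this constant is $C|_{x=0}$. Put
\[
Y^\circ=Hx^\rho D^{-1}=(HD^{-1})(Dx^\rho D^{-1}).
\]
Then $(Y^\circ)^*CY^\circ=\eta$. The second factor is in $\bH$, so
$B^\circ=B[Y^\circ]=B[HD^{-1}]$ is holomorphic at $0$ by Lemma \ref{le:gauss}. It is
self-dual by Lemma \ref{le:normalized}. Modulo $\ep$ the monodromy is
$e^{2\pi\sqrt{-1}\rho(0)}$.
\end{proof}

\subsection{A lower bound for arbitrary factorizations}
\begin{proposition}\label{prop:min}
Suppose that $\cL$ has full monodromy. If an $\ep$-factorization $U$ has finite
monodromy around $x=0$, then $\nu(U)\geq\sum_{k\in\Sigma,\,k\geq1}c_k$.
\end{proposition}
\begin{proof}
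Let $(Y,\lambda)$ be adapted to $U$. A positive power $T$ of the monodromy of $Y$
around $0$ fixes $K(U)\cap P_m$. By Theorem \ref{t1}, a) we have $T\in\bH^\lambda$.
Thus $(T_0-1)_{ij}=0$ unless $\lambda_i<\lambda_j$. Since $(T_0-1)^{N-1}\neq0$, the
$\lambda_i$ are pairwise distinct. Hence $\lambda_i-\lambda_j\geq i-j$ for $i>j$, and
\[
\ker\pi_k^\lambda\subset\ker\pi_k\qquad(k\geq1).
\]
Moreover, $T_0$ is upper triangular. A single Jordan block preserves only
one complete flag, so $Y_0=Y_0^\circ b$ with $b$ constant and upper triangular.
Conjugation by $b$ preserves $\ker\pi_k$. If $\fg_k^\circ$ denotes the space attached
to $Y^\circ$, then $\fg_k=b^{-1}\fg_k^\circ b$ and
\[
\dim\pi_k^\lambda(\fg_k)\geq\dim\pi_k(\fg_k)=\dim\pi_k(\fg^\circ_k).
\]
The proposition follows from Theorem \ref{t1}, b), \eqref{ck} and \eqref{gk}.
\end{proof}

\subsection{The monodromy of the periods}
Let $x_0$ be a simple zero of $a_N$. For every value of $\ep$ the equation has at
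least $N-1$ independent solutions holomorphic at $x_0$. So the local
monodromy satisfies $\operatorname{rank}(T-1)\leq1$. The exponents are
\begin{equation}\label{exponents}
0,\ 1,\ \dots,\ N-2,\ N-1-\kappa,\qquad
\kappa=\frac{a_{N-1}}{\theta a_N}\Big|_{x=x_0},
\end{equation}
and $\det T=e^{-2\pi\sqrt{-1}\kappa}$. Comparing the coefficients of $\theta^{N-1}$ in
$\cL^\dagger=(-1)^N\cL$ shows that $\kappa=N/2$ at $\ep=0$.

\begin{lemma}\label{le:full}
Suppose that $a_N$ has only simple zeros and that $\cL|_{\ep=0}$ is Fuchsian and
irreducible over $\CC(x)$. Then $\cL$ has full monodromy. If in addition $\kappa$
depends on $\ep$ at some zero of $a_N$, then $1\in\Sigma$.
\end{lemma}
\begin{proof}
Here $\fk$ is $\mathfrak{so}_N$ for odd $N$ and $\mathfrak{sp}_N$ for even $N$, so it is
simple. The Galois group at $\ep=0$ is an irreducible subgroup of $\Aut(\eta)$.
Its Lie algebra $\fg_0$ acts completely reducibly and contains a nilpotent
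element with one Jordan block. So $\fg_0$ acts irreducibly. It contains no
non-zero scalars, so it is semisimple. The monodromy is not generated by
the loop around $0$, so at some zero of $a_N$ it is a non-trivial
pseudo-reflection.

By a theorem of Kazhdan--Margulis, Gabber and Beukers--Heckman (\cite{K},
Theorem 1.4), a semisimple irreducible subalgebra of $\mathfrak{gl}_N$ that is
normalized by a pseudo-reflection is $\mathfrak{sl}_N$, $\mathfrak{so}_N$ or
$\mathfrak{sp}_N$. An irreducible algebra preserves at most one bilinear form up
to scale, so $\fg_0=\fk$. The last assertion follows from Lemma
\ref{le:test}, since $\deg_\ep\kappa\leq1$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
Give $\theta$ and $\ep$ weight $1$, and give $u$ weight $2$. By \eqref{recursion},
\[
\cS=\sum_{i=0}^ru^iQ_i(\theta,\ep),\qquad
\deg Q_i\leq M+1-2i,\qquad r=\lceil M/2\rceil .
\]
The recursion \eqref{recursion} is that of a tridiagonal determinant. When the
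entries commute, it is Sylvester's determinant, namely the characteristic
polynomial of a traceless $2\times2$ matrix acting on the $M$-th symmetric
power. Hence the part of $\cS$ of weight $M+1$, with $\theta$ replaced by a
commuting variable $\xi$, is
\begin{equation}\label{symbol}
\prod_{k=0}^M\Big(\xi-\tfrac{M\ep}{2}-(M-2k)\sqrt{u+\ep^2/4}\Big).
\end{equation}
For the same reason $Q_0=\prod_{k=0}^M(\theta-k\ep)$.

The numbers $j(M+1-j)$ are unchanged by $j\mapsto M+1-j$. Therefore reversing
the order of the factors in the expansion of \eqref{recursion} does not change
$\cS$. This gives $\cS^\dagger=(-1)^{M+1}\cS$, or equivalently
\begin{equation}\label{Qsym}
Q_i(-\theta-i,-\ep)=(-1)^lQ_i(\theta,\ep).
\end{equation}
Applying \eqref{fourier} and removing the left factor $\theta(\theta-\ep)$, we get
\begin{equation}\label{banana}
\cL_l=\prod_{k=2}^{M}(\theta-k\ep)+
\sum_{i=1}^rx^iQ_i(\theta,\ep)\prod_{s=1}^{i-1}(\theta+s)(\theta+s-\ep).
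\end{equation}
Every term has degree at most $l$ in $(\theta,\ep)$. The last product is invariant
under $(\theta,\ep)\mapsto(-\theta-i,-\ep)$, so \eqref{Qsym} gives
$\cL_l^\dagger=(-1)^l\cL_l$. Thus $\cL_l$ is a deformed Calabi--Yau operator.

The part of $\cL_l$ of degree $l$ is obtained from \eqref{symbol} by setting
$u=x\xi(\xi-\ep)$ and dividing by $\xi(\xi-\ep)$. At $\xi=1$ it equals
$a_l+\ep\,\partial_\ep a_{l-1}+O(\ep^2)$. In particular,
\[
a_l=\prod_{0\leq k<M/2}\big(1-(M-2k)^2x\big).
\]
This polynomial has $r$ simple zeros, and no $a_j$ has degree greater than $r$
in $x$. So $\cL_l$ is Fuchsian. At $\xi=1$ the product of the factors $k=0$ and
$k=M$ in \eqref{symbol} is
\[
(1-M^2x)-\ep(M-M^2x)+O(\ep^2).
\]
The remaining factors do not vanish at $x=M^{-2}$, $\ep=0$. Therefore at the
threshold $x_0=M^{-2}$ we have $\partial_\ep\kappa=M-1=l\neq0$.

\begin{lemma}\label{le:irred}
The operator $\cL_l|_{\ep=0}$ is irreducible over $\CC(x)$.
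\end{lemma}
\begin{proof}
Set $\ep=0$. Let $\cD=\CC[x^{\pm1}]\langle\theta\rangle$, and let $\cD'$ be its Ore
localization at the non-zero polynomials in $\theta$. We identify $u$ with $x$ in
order to regard $\cS$ as an element of $\cD$. The Bessel operator $\theta^2-u$ has
Galois group $\operatorname{SL}_2$, so its symmetric powers are irreducible. Since
$\cS$ is monic in $\theta$, the module $\cD/\cD\cS$ is an irreducible connection on $\CC^*$,
hence a simple $\cD$-module.

Localization is exact, and it takes a simple module to a simple module or
to zero. The substitution \eqref{fourier} is an automorphism of $\cD'$ that sends
$\cS$ to $\theta^2\cL_l$. So $\cD'/\cD'\cL_l$ has length at most one. Thus all
composition factors of $\cD/\cD\cL_l$, with at most one exception, are torsion
over $\CC[\theta]$. Such a factor is generated by an eigenvector of $\theta$, so it is
isomorphic to $x^\alpha\CC[x^{\pm1}]$ for some $\alpha\in\CC$.

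Suppose that $\cL_l$ is reducible over $\CC(x)$. Then its differential module has
a submodule or a quotient of the form $x^\alpha\CC(x)$. The module is self-dual,
so in either case it has a quotient of this form. This means that $\cL_l$ has
a non-zero solution $y\in x^\alpha\CC(x)$ for some $\alpha$. All exponents at $x=0$
vanish. By \eqref{exponents} the exponents at the other finite singular points
are non-negative. Hence $y$ is a polynomial, and its degree is a root of
\[
Q_r(\theta,0)\prod_{s=1}^{r-1}(\theta+s)^2 .
\]
The polynomial $Q_r(\theta,0)$ has degree at most $1$, and it is non-zero because
$\deg a_l=r$. By \eqref{Qsym} its only possible root is $-r/2$. So all the roots
are negative, which is a contradiction.
\end{proof}

By Lemmas \ref{le:full} and \ref{le:irred}, the operator $\cL_l$ has full monodromy and
$1\in\Sigma$. Part a) now follows from Theorem \ref{t2} and \eqref{nuN}. Part b)
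follows from Proposition \ref{prop:min}. \qed

\subsection{Proof of Theorem \ref{t4}}
The three conditions in Section \ref{sec:ops} are immediate. At $\ep=0$ the
hypergeometric operator is irreducible, because no parameter $0$ is
congruent to a parameter $1/2$ modulo $\ZZ$ (see \cite{BH}). So Lemma
\ref{le:full} gives full monodromy.

Let $e_k$ be the elementary symmetric polynomials. The power $\ep^k$ occurs in
$\cL$ if and only if $e_k(\alpha)\neq0$ or $e_k(\beta)\neq0$. Let $\Sigma'$ be the semigroup
generated by these $k$. The series that involve only powers $\ep^k$ with
$k\in\Sigma'$ form a complete local ring. The matrices $H$, $x^\rho$ and $D$ in Section
\ref{sec:mum} involve only these powers. The same is therefore true of $Y^\circ$,
of its Galois matrices, and of their normalized traces. Hence
\begin{equation}\label{upper}
\Sigma\subset\Sigma',\qquad \fg\subset\bigoplus_{k\in\Sigma'}\ep^k\fl_k .
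\end{equation}

Let us prove that $\Sigma'\subset\Sigma$. At $x_0=1$ we have $\kappa=N/2-e_1(\alpha)\ep$. If
$e_1(\alpha)\neq0$, then $1\in\Sigma$ by Lemma \ref{le:full}, and we are done. Otherwise
the local monodromies at $0$ and $\infty$ have constant determinants. Up to sign,
the normalized traces of their powers are
\[
\sum_{j=1}^Ne^{2\pi\sqrt{-1}\,s\beta_j\ep},\qquad
\sum_{j=1}^Ne^{2\pi\sqrt{-1}\,s\alpha_j\ep},\qquad s\in\ZZ .
\]
Modulo $\ep^m$ these are polynomials in $s$, so their coefficients belong to the
algebra $S$ of Proposition \ref{prop:lie}. Thus $S$ contains $\ep^k\sum_j\beta_j^k$ and
$\ep^k\sum_j\alpha_j^k$ for all $k$. By Newton's identities it contains $e_k(\beta)\ep^k$
and $e_k(\alpha)\ep^k$. This proves a).

By \eqref{upper}, \eqref{ck} and Theorem \ref{t1}, a), the holomorphic rotation $B^\circ$
satisfies $\nu(B^\circ)\leq\sum_{k\in\Sigma,\,k\geq1}c_k$. Proposition \ref{prop:min} gives the
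opposite inequality for every $\ep$-factorization with finite monodromy around
$0$. This proves b). \qed

\end{document}
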